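\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cy}{\mathcal C}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\T}{^{\rm T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\textbf{\large REGULARITY AND FINITE-TIME BLOW-UP FOR\\ THE KINETIC HOOKEAN DUMBBELL MODEL\\ IN THREE SPACE DIMENSIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fokker--Planck system for a dilute solution of Hookean dumbbells with centre-of-mass diffusion. In two space dimensions Barrett and S\"uli constructed large-data global weak solutions whose probability density function has finite moments of every order. We prove that in three dimensions, for all values of the parameters, a weak solution with one finite moment of sufficiently high order has a spatially smooth velocity and stress in the interior of the flow domain. Nothing is assumed about the velocity beyond membership of the Leray class, not even an energy inequality. On the torus such solutions are unique, and the three-dimensional analogue of the Barrett--S\"uli theorem is equivalent to global regularity. We then show that this analogue is false, given a Type I discretely self-similar Navier--Stokes profile of the kind recently announced by Alp\"oge and Buckmaster. If such a profile exists and the centre-of-mass diffusion is large compared with the viscosity, then the unforced Hookean and Oldroyd-B models blow up in finite time in every smooth bounded domain, from a smooth velocity and polymers in equilibrium.

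\medskip\noindent
\textit{Keywords:} Kinetic polymer models, Hookean dumbbell model, Navier--Stokes--Fokker--Planck system, Oldroyd-B model, regularity, blow-up
\end{abstract}

\section{Introduction}

This paper asks whether the two-dimensional existence theory for the Hookean dumbbell model can hold in three space dimensions. The solvent occupies a set $\Omega$, which is either a bounded domain in $\R^3$ with $C^\infty$ boundary or the torus $\mathbb T^3$. Its velocity $u$ and pressure $p$ satisfy, in $\Omega\times(0,T)$,
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f+k\dv\sigma,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .
\end{equation}
The probability density function $\psi(x,q,t)$ of the conformation vector $q\in\R^3$ solves the Fokker--Planck equation
\begin{equation}\label{fp}
\partial_t\psi+u\cdot\nabla\psi+\dv_q\big((\nabla u)q\,\psi\big)=\eps\Delta\psi+\frac1{4\lambda}\dv_q(\nabla_q\psi+q\psi),\qquad \partial_n\psi|_{\partial\Omega}=0,\qquad\psi(0)=\psi_0,
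\end{equation}
and the two equations are coupled by the Kramers expression
\begin{equation}\label{kr}
\sigma=\sigma(\psi):=\int_{\R^3}\psi\,qq\T\dd q .
\end{equation}
Operators without a subscript act in $x$, and $(\nabla u)_{ij}=\partial_ju_i$. The viscosity $\nu$, the centre-of-mass diffusion coefficient $\eps$, the Deborah number $\lambda$ and the constant $k$ are positive. The force $f$ is assumed to be smooth on $\overline\Omega\times[0,T]$. The equilibrium density is the Maxwellian $M(q)=(2\pi)^{-3/2}{\rm e}^{-|q|^2/2}$. The second moment of \eqref{fp} formally satisfies
\begin{equation}\label{ob}
\mathcal L\sigma:=\partial_t\sigma+(u\cdot\nabla)\sigma-(\nabla u)\sigma-\sigma(\nabla u)\T-\eps\Delta\sigma=\frac1{2\lambda}(I-\sigma),\qquad\partial_n\sigma|_{\partial\Omega}=0,\qquad\sigma(0)=\sigma(\psi_0).
\end{equation}
As in \cite{BS}, we call \eqref{ns}--\eqref{kr} model (P), the Hookean dumbbell model, and \eqref{ns}, \eqref{ob} model (Q), the Oldroyd-B model. We write $H$ and $V$ for the usual spaces of divergence-free fields in $L^2(\Omega)$ and $H^1_0(\Omega)$, and put $\mathcal F(s)=s(\log s-1)+1$.

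\begin{definition}
A \emph{weak solution} of {\rm(P)} on $(0,T)$ is a pair $(u,\psi)$ with $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $\psi\ge0$, $\int\psi\dd q=1$ a.e., and
\[
M\mathcal F(\psi/M)\in L^\infty(0,T;L^1(\Omega\times\R^3)),\qquad \sqrt M\,\nabla_{x,q}\sqrt{\psi/M}\in L^2(\Omega\times\R^3\times(0,T)),
\]
which satisfies the weak forms of \eqref{ns}--\eqref{kr}. It has \emph{a finite moment of order $r$} if
\begin{equation}\label{mom}
m_r:=\int_{\R^3}(1+|q|)^r\psi\dd q\in L^\infty(0,T;L^1(\Omega)).
\end{equation}
The data are \emph{regular} if $u_0$ and $\sigma(\psi_0)$ are smooth on $\overline\Omega$, $\psi_0$ is bounded, and $\psi_0^2/M$ is integrable.
\end{definition}

Barrett and S\"uli \cite[Theorem 5.1]{BS} proved that, in two dimensions and for all values of the parameters, (P) has large-data global weak solutions with finite moments of every order. In three dimensions they obtained subsolutions with a stress-defect measure and left the existence of solutions open. We prove two results about this problem.

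The first, Theorems \ref{reg} and \ref{equiv}, is unconditional. Let
\begin{equation}\label{rstar}
N:=400+24\,\frac{(\nu-\eps)^2}{\nu\eps},\qquad r_*:=6N .
\end{equation}
\emph{Every weak solution with a finite moment of order $r_*$ has a spatially smooth velocity and stress in the interior of $\Omega$.} Hence an interior singularity of the flow must make this moment blow up. On the torus, with regular data, there is at most one such solution, and there is one precisely when (Q) has a smooth solution.

The second, Theorem \ref{blow}, starts from a statement about Newtonian fluids.

\medskip\noindent\textbf{Hypothesis (S).} \emph{The unforced Navier--Stokes equations with unit viscosity have a smooth solution $U\not\equiv0$ on $\R^3\times(-\infty,0)$ such that, for some $\Lambda>1$, some orthogonal matrix $O$ and some $C_U>0$,}
\begin{equation}\label{dss}
U(x,t)=\Lambda^{-1}O\T U(Ox/\Lambda,t/\Lambda^2),\qquad |U(x,t)|\le\frac{C_U}{|x|+\sqrt{|t|}} .
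\end{equation}

\noindent Alp\"oge and Buckmaster have announced unforced Type I blow-up through a backward discretely self-similar profile; see \cite[Section 1.3]{LR}. Condition \eqref{dss} is the standard description of such a profile. We have not verified their construction, and we therefore keep (S) as an explicit hypothesis. No stability or nondegeneracy of $U$ is required. \emph{If {\rm(S)} holds and $\eps\ge2000\,C_U^2\,\nu$, then {\rm(P)} and {\rm(Q)} blow up in finite time with $f=0$, $\psi_0=M$ and some $u_0\in C_0^\infty(\Omega)$.} Together, the two results show that under (S) the theorem of Barrett and S\"uli does not extend to three dimensions. When $\Omega$ has a boundary, this last conclusion concerns solutions that obey the energy inequality.

Let us briefly survey earlier work. For (Q) in two dimensions, global weak solutions are due to Barrett and Boyaval \cite{BB} and global regularity to Constantin and Kliegl \cite{CK}. The class of data in \cite{BS} was enlarged by La \cite{La} and by D\k{e}biec and S\"uli \cite{DS}. In three dimensions weak solutions exist if the spring potential is superquadratic in $q$ \cite{BS12}. For Hookean springs, \cite{DS} constructs generalised dissipative solutions and proves that their defect measure vanishes when the velocity is sufficiently regular. Our first result runs in the opposite direction, from the polymers to the velocity. Continuation criteria that involve only the stress are known for smooth Oldroyd-B flows in the plane \cite{CM} and for creeping flows \cite{KMT}, two settings in which the solvent alone cannot become singular. A three-dimensional solvent with inertia can, at least under smooth forcing \cite{OAI,LR}. That singularity is of Type II, and it does not suffice for our second result.

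Several known ideas enter the proofs. The dual problem in Section \ref{sec:dual} is a form of the Kelvin theorem of Constantin and Iyer \cite{CI}; related links between stochastic flows and regularity appear in \cite{MS,Rez}. The noise in that theorem has diffusivity $\nu$, whereas the dumbbells have diffusivity $\eps$. We bridge the two by a metric built from the power $\psi^{1/N}$, which is the main new device of the paper. Absorbing unequal diffusivities into a weight is familiar from reaction--diffusion systems \cite{HY}. The blow-up construction uses the Lyapunov--Perron method and a localisation in the spirit of \cite{JS,ABC}, where forward self-similar solutions are treated.

The paper is organised as follows. Section \ref{sec:pre} collects linear results. In Section \ref{sec:ob} we construct the singular solution of (Q). In Section \ref{sec:fp}, which does not use (S), we build the metric and solve the dual problem. Section \ref{sec:hd} contains the main theorems, and Section \ref{sec:end} records what remains open.

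\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_s$ for the $L^s$ norm over the spatial or space-time domain at hand, and $L^aL^b$ for $L^a$ in time with values in $L^b$. Matrices carry the Frobenius norm, and symmetric matrices are ordered as quadratic forms. A weak solution has $u\in L^{10/3}$. It also satisfies \eqref{mom} with $r=2$ \cite[Lemma 2.3]{BS}, so that $\nabla_{x,q}\sqrt\psi\in L^2$. By Jensen's inequality, \eqref{mom} gives $\sigma(\psi)\in L^\infty L^{r/2}$. If $r\ge4$, we may test \eqref{fp} with $qq\T\zeta(q/R)$, where $\zeta$ is a cut-off function, and let $R\to\infty$. Thus $\sigma(\psi)$ then satisfies \eqref{ob} weakly.

In the next two lemmas $B$ is a ball and $u\in L^\infty(t_1,t_2;L^2(B))\cap L^2(t_1,t_2;H^1(B))$ is divergence-free.

\begin{lemma}\label{comm}
Let $z\in L^a(B\times(t_1,t_2))$, $2\le a<\infty$, and $1/s=1/2+1/a$. There are space-time mollifiers $J_l$, with nonnegative kernels and radii tending to zero, such that $u\cdot\nabla J_lz-J_l\dv(uz)\to0$ in $L^s_{\rm loc}$.
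\end{lemma}
\begin{proof}
For mollification in $x$ this is the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}. For each spatial radius we then choose the temporal radius sufficiently small.
\end{proof}

The following local maximum principle is of a well-known type; compare \cite{Zh}.

\begin{lemma}\label{moser}
Let $\kappa>0$, and let $0\le z\in L^2(B\times(t_1,t_2))$ satisfy $\partial_tz+\dv(uz)-\kappa\Delta z\le0$ in distributions. If $B'\Subset B$ and $t_1<t'<t_2$, then
\[
\|z\|_{L^\infty(B'\times(t',t_2))}\le C\|z\|_{L^{3/2}(B\times(t_1,t_2))},
\]
with $C$ independent of $z$. The same holds for $L^2$ solutions of the corresponding equation, of either sign.
\end{lemma}
\begin{proof}
By Lemma \ref{comm}, $z_l=J_lz+1/l$ satisfies the inequality, or the equation, up to an error that tends to zero in $L^1_{\rm loc}$. Composing with $(y^2+\delta)^{1/2}$ shows that the modulus of a solution is a subsolution, so it suffices to treat subsolutions.

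For $s\ge21/20$ define $\gamma$ by $\gamma(0)=\gamma'(0)=0$ and $\gamma''(y)=s(s-1)y^{s-2}1_{y<L}$. Let $\chi$ be a cut-off function that vanishes near the parabolic boundary. We multiply by the bounded function $\chi^2\gamma'(z_l)$, and let $l\to\infty$ and then $L\to\infty$. This gives
\[
\esssup_t\int\chi^2z^s+\frac{4\kappa(s-1)}s\iint\chi^2|\nabla z^{s/2}|^2\le2\iint\big(|\partial_t\chi^2|+\kappa|\Delta\chi^2|+|u||\nabla\chi^2|\big)z^s .
\]
Since $u\in L^{10/3}$, the parabolic Sobolev inequality yields $\|z\|_{L^{5s/3}(\Cy_1)}\le(Cd^{-2})^{1/s}\|z\|_{L^{10s/7}(\Cy_2)}$ for nested cylinders whose parabolic boundaries are a distance $d\le1$ apart. The exponent gains a factor $7/6$, and Moser's iteration, started at $10s/7=3/2$, completes the proof.
\end{proof}

From now on a \emph{cylinder} is a set $\Cy=B\times(t_0,T)$, where $B\Subset\Omega$ is a ball and $t_0>0$. If the data are regular we also allow $t_0=0$. We write $\Cy'\prec\Cy$ if $B'\Subset B$ and either $t_0'>t_0$ or $t_0'=t_0=0$. The next lemma goes back to Serrin \cite{Se}.

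\begin{lemma}\label{stokes}
{\rm(a)} Let $h\in L^\infty(t_1,t_2;L^1(B))$ satisfy $\dv h=0$ and $(\partial_t-\nu\Delta)\curl h=0$. If $B'\Subset B$, $t'>t_1$ and $j\ge0$, then
\[
\|h(t)\|_{C^j(B')}\le C(j,\nu,B,B',t'-t_1)\esssup_{s<t}\|h(s)\|_{L^1(B)}\qquad\mbox{for a.e. }t\in(t',t_2).
\]
If $\curl h$ has smooth initial values, then the left-hand side is bounded on all of $(t_1,t_2)$.

{\rm(b)} Let $u\in L^\infty L^2$ solve the Stokes system with force $\dv E$ in $\Cy$, with a smooth initial value if $t_0=0$. Suppose that $E\in L^\infty L^1\cap L^s(\Cy)$, $1<s<\infty$, and let $\Cy'\prec\Cy$. Then $u=v+h$, where all spatial derivatives of $h$ are bounded on $\Cy'$, $v(t_0)=0$, and
\[
\partial_tv-\nu\Delta v+\nabla\pi=\dv E,\quad\dv v=0\quad\mbox{in }\Cy',\qquad\nabla v,\ \pi\in L^s(\Cy').
\]
Moreover $v\in L^{5s/(5-s)}(\Cy')$ if $s<5$, and $v\in L^\infty(\Cy')$ if $s>5$. If the spatial derivatives of $E$ up to order $j$ lie in $L^s(\Cy)$, then $\nabla^jv$ has the same integrability properties as $v$.
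\end{lemma}
\begin{proof}
For (a), apply the interior estimates for the heat equation to $\curl h$, and then those for the Laplacian to $-\Delta h=\curl\curl h$. For (b), take $\zeta\in C_0^\infty(B)$ equal to one near $\overline{B'}$. Let $(v,\pi)$ solve the Stokes system in $\R^3$ with force $\dv(\zeta E)$ and $v(t_0)=0$. The kernel that maps $\zeta E$ to $v$ is bounded by $C(|x|+\sqrt t)^{-4}$. This gives $v\in L^\infty L^1$ and the stated integrability of $v$. The bounds on $\nabla v$ and $\pi$ are Calder\'on--Zygmund estimates. Finally, (a) applies to $h=u-v$.
\end{proof}

Let $A$ be the Stokes operator on $\Omega$ and $\mathbb P$ the Helmholtz projection. The semigroup ${\rm e}^{-tA}$ is analytic in $L^s$, $1<s<\infty$, and the domain of $A^{1/2}$ consists of the divergence-free fields in $W^{1,s}_0$ \cite{Gi}. By duality and the Gagliardo--Nirenberg inequality we have, for $0<t\le1$,
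\begin{equation}\label{semi}
t^{1/2}\|{\rm e}^{-tA}\mathbb P\dv E\|_6+t^{3/4}\|{\rm e}^{-tA}\mathbb P\dv E\|_\infty\le C\|E\|_6,\qquad\|{\rm e}^{-tA}a\|_\infty\le C\|a\|_6^{1/2}\|a\|_{W^{1,6}}^{1/2}.
\end{equation}

We finally recall the solvability of \eqref{fp} for a given velocity field.

\begin{lemma}[Barrett and S\"uli]\label{BSfp}
Let $u\in L^\infty(0,T;V)\cap L^1(0,T;W^{1,\infty}(\Omega))$. Let $\psi_0\ge0$ satisfy $\int\psi_0\dd q=1$ and $\psi_0^2/M\in L^1$. Then \eqref{fp} has a weak solution $\psi\ge0$ with $\int\psi\dd q=1$ that satisfies \eqref{mom} for every $r$. The tensor $\sigma(\psi)\in L^\infty L^2\cap L^2H^1$ solves \eqref{ob}, and, with $\hat\psi=\psi/M$,
\begin{equation}\label{ent}
\iint M\mathcal F(\hat\psi(t))+\int_0^t\!\!\iint M\Big(4\eps\big|\nabla\sqrt{\hat\psi}\big|^2+\frac1{2\lambda}\big|\nabla_q\sqrt{\hat\psi}\big|^2\Big)\le\iint M\mathcal F(\hat\psi_0)+\int_0^t\!\!\int_\Omega\sigma(\psi):\nabla u .
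\end{equation}
\end{lemma}

This is Theorem 4.1, Lemma 4.6 and Remark 4.2 of \cite{BS}, all valid in three dimensions; \eqref{ent} is the limit of the estimate in the proof of Lemma 4.4 there. The periodic case is identical. The approximations in \cite{BS} are obtained by time-stepping. If the assumptions on $u$ hold only on $(0,T')$ for each $T'<T$, a diagonal subsequence therefore gives a single solution on $[0,T)$.

\section{The Oldroyd-B model}\label{sec:ob}

In this section we assume (S). Rescaling $t$ and $u$ replaces $(\nu,\eps,k,\lambda)$ by $(1,\eps/\nu,k/\nu^2,\lambda\nu)$, so we take $\nu=1$. We put the singularity at $(x,t)=(0,0)$ and write $a\odot b=a\otimes b+b\otimes a$. The solution will start at time $-\delta^2$, where $\delta=\Lambda^{-n_0}$ and $n_0$ is a large integer. Given $b>0$, we define, for tensor fields on the time interval $(-\delta^2,0)$,
\[
\|F\|_Y:=\esssup_{-\delta^2<t<0}|t|^{b+1/2}\|F(t)\|_6 .
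\]
We first solve the linearisation about $U$. Its unstable directions are removed by the choice of the initial datum.

\begin{lemma}\label{LP}
There exist $b\in(0,\frac18)$ and $C$, independent of $n_0$, with the following property. To each $F$ on $\R^3\times(-\delta^2,0)$ with $\|F\|_Y<\infty$ one can assign, linearly, a divergence-free $a\in C_0^\infty(B_{C\delta})$ such that the mild solution of
\begin{equation}\label{lin}
\partial_tw^*-\Delta w^*=\mathbb P\dv(F-U\odot w^*),\qquad w^*(-\delta^2)=a,
\end{equation}
satisfies
\begin{equation}\label{linest}
\|w^*(t)\|_6\le C|t|^{-b}\|F\|_Y,\qquad\|a\|_6+\delta\|\nabla a\|_6\le C\delta^{-2b}\|F\|_Y .
\end{equation}
The datum $a$ lies in a finite-dimensional space. If $F_j\to F$ weak* in $Y$, then $a_j\to a$, and $w^*_j(t)\to w^*(t)$ weakly in $L^6$ for every $t$.
\end{lemma}
\begin{proof}
Let $X$ be the space of divergence-free fields in $L^6(\R^3)$, and let $t_n=-\Lambda^{-2n}$. The field $U$ is bounded on compact time intervals, and ${\rm e}^{t\Delta}\mathbb P\dv$ is a convolution whose kernel has $L^1$ norm $Ct^{-1/2}$. Hence \eqref{lin} is well posed in $X$. Let $S(t,s)$ be its evolution operator when $F=0$.

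Define $(Dw)(x)=\Lambda^{-1}O\T w(Ox/\Lambda)$, so that $\|Dw\|_6=\Lambda^{-1/2}\|w\|_6$. By \eqref{dss}, the field $D^nw^*(\Lambda^{-2n}t)$ solves \eqref{lin} on $[t_0,t_1]$ with a rescaled tensor $F$, whose $L^6$ norm is at most $C\varrho^n\|F\|_Y$, where $\varrho:=\Lambda^{2b-1/2}$. Thus $y_n:=D^nw^*(t_n)$ satisfies
\[
y_{n+1}=\mathcal My_n+\varphi_n,\qquad\mathcal M:=DS(t_1,t_0),\qquad\|\varphi_n\|_6\le C\varrho^n\|F\|_Y\qquad(n\ge n_0),
\]
where $\varphi_n$ depends linearly on $F$ alone. By Duhamel's formula,
\[
\mathcal M=D{\rm e}^{(t_1-t_0)\Delta}-D\int_{t_0}^{t_1}{\rm e}^{(t_1-s)\Delta}\mathbb P\dv\big(U(s)\odot S(s,t_0)\,\cdot\,\big)\dd s .
\]
The first operator has norm at most $\Lambda^{-1/2}$. Multiplication by a bounded function that vanishes at infinity, followed by convolution with an $L^1$ kernel, is compact on $L^6$. The integrand is norm-continuous in $s\in(t_0,t_1)$ and its norm is integrable, so the second operator is compact. The spectrum of $\mathcal M$ in $\{|z|>\Lambda^{-1/2}\}$ therefore consists of isolated eigenvalues of finite algebraic multiplicity.

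We fix $b\in(0,\frac18)$ so that the circle $|z|=\varrho$ avoids the spectrum. Let $\Pi$ be the spectral projection for its exterior. It has finite rank, and there is a $\vartheta<1$ such that
\[
\|\mathcal M^j(1-\Pi)\|\le C(\vartheta\varrho)^j,\qquad\|\mathcal M^{-j}\Pi\|\le C(\vartheta/\varrho)^j\qquad(j\ge0),
\]
the inverse being taken on $\Pi X$. Divergence-free fields in $C_0^\infty$ are dense in $X$, so there is a finite-dimensional space $X_0$ of such fields that $\Pi$ maps bijectively onto $\Pi X$. We choose $y_{n_0}\in X_0$ so that
\[
\Pi y_n=-\sum_{j\ge n}\mathcal M^{n-1-j}\,\Pi\varphi_j
\]
holds for $n=n_0$. The recursion then gives this identity for all $n\ge n_0$. Summing geometric series for $\Pi y_n$ and $(1-\Pi)y_n$, we obtain $\|y_n\|_6\le C\varrho^n\|F\|_Y$. Undoing the scaling gives the first bound in \eqref{linest}. The assertions about $a=D^{-n_0}y_{n_0}$ follow because all norms on $X_0$ are equivalent.

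The solution at time $t$ depends boundedly on $F\in L^3(-\delta^2,t;L^6)$. Hence each $\varphi_n$ converges weakly when $F_j\to F$ weak*. The last assertion follows by dominated convergence in the series.
\end{proof}

Next we show that a Type I velocity field stretches the stress only mildly when $\eps$ is large. For a bounded field $u$ with values in $H$, we interpret \eqref{ob} as
\begin{equation}\label{obw}
\langle\partial_t\sigma,\xi\rangle+\int_\Omega\Big[(u\cdot\nabla)\sigma:\xi+2u\cdot\dv(\xi\sigma)+\eps\nabla\sigma::\nabla\xi\Big]=\frac1{2\lambda}\int_\Omega(I-\sigma):\xi
\end{equation}
for all symmetric $\xi\in H^1(\Omega)$. If in addition $u\in L^2V$, this is the usual weak form.

\begin{lemma}\label{stress}
Let $u$ take values in $H$ and satisfy $\|u(t)\|_\infty\le2C_U|t|^{-1/2}$ on $(-\delta^2,0)$, and let $\eps\ge2000\,C_U^2$. Then \eqref{obw} with $\sigma(-\delta^2)=I$ has a unique symmetric solution that belongs to $L^\infty L^2\cap L^2H^1$ on compact subintervals of $[-\delta^2,0)$, and
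\begin{equation}\label{sigest}
\|\sigma(t)\|_6\le C(\Omega,\lambda)\,(\delta^2/|t|)^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
On compact subintervals \eqref{obw} is a linear parabolic system with bounded coefficients, which gives existence and uniqueness. We take $\xi=|\sigma|^4\sigma$; this is justified by using $\min(|\sigma|,L)^4\sigma$ and letting $L\to\infty$. The transport term vanishes, and
\[
2\,|u\cdot\dv(|\sigma|^4\sigma^2)|\le12\sqrt3\,|u||\sigma|^5|\nabla\sigma|\le\eps|\sigma|^4|\nabla\sigma|^2+\frac{108}\eps|u|^2|\sigma|^6 .
\]
Since $432\,C_U^2/\eps\le\frac14$, we get $\frac{\rm d}{{\rm d}t}\|\sigma\|_6\le\frac1{4|t|}\|\sigma\|_6+C$. This implies \eqref{sigest}.
\end{proof}

\begin{theorem}\label{obblow}
Assume {\rm(S)}. Let $\eps\ge2000\,C_U^2\,\nu$, $f=0$ and $x_0\in\Omega$. There are $T>0$ and a divergence-free $u_0\in C_0^\infty(\Omega)$, with $\|u_0\|_2$ as small as we please, such that {\rm(Q)} with $\sigma(0)=I$ has a solution on $[0,T)$ with the following properties.
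\begin{enumerate}
\item[\rm(i)] $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and $\sigma\in L^2(0,T;L^6(\Omega))$.
\item[\rm(ii)] On $(0,T')$, for each $T'<T$, $u$ is bounded and belongs to $L^\infty V\cap L^2W^{2,6}\cap H^1L^2$.
\item[\rm(iii)] $\|u(t)\|_\infty\le C(T-t)^{-1/2}$, and $u$ is unbounded in every neighbourhood of $(x_0,T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: cutting off the profile.} We use the normalisations above and fix a ball $B_{2\rho}\Subset\Omega$ centred at $x_0=0$. In the periodic case $\Omega$ is identified with a period cell. Since $U$ decays at infinity, its pressure may be taken to be $p_U=(-\Delta)^{-1}\dv\dv(U\otimes U)$. On closed annuli about the origin all spatial derivatives of $U$ are bounded, uniformly in $t\in(-1,0)$, by \eqref{dss} and repeated use of Lemma \ref{stokes}(b). The same holds for $p_U$, because $|U|^2\le C_U^2|x|^{-2}$ is locally integrable, and hence for $\partial_tU$.

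Take $\chi\in C_0^\infty(B_\rho)$ with $\chi=1$ on $B_{\rho/2}$ and $|\nabla\chi|\le C/\rho$. Let $\mathcal B$ be the Bogovski\u{\i} right inverse of the divergence on $B_\rho\setminus\overline{B_{\rho/4}}$ \cite[Section III.3]{Ga}, and set $\bar U:=\chi U-\mathcal B(U\cdot\nabla\chi)$. Then $\bar U(t)\in C_0^\infty(B_\rho)$ is divergence-free, $|\bar U-U|\le C(\rho)$ on $\R^3$, and $\|\bar U(t)\|_2\le C\rho^{1/2}$. The residual
\[
\partial_t\bar U+\dv(\bar U\otimes\bar U)-\Delta\bar U+\nabla(\chi p_U)
\]
is bounded, is supported in the annulus and has mean zero. It therefore equals $\dv R$ for a tensor field $R$ that is bounded on $\Omega\times(-1,0)$. Constants may now depend on $\rho$, but not on $\delta$.

\emph{Step 2: a fixed-point problem.} Let $\mathcal K$ be the set of tensor fields $F$ on $\Omega\times(-\delta^2,0)$ with $\|F\|_Y\le1$. It is convex, and it is compact and metrisable in the weak* topology. We extend $F\in\mathcal K$ by zero and take $a$ and $w^*$ from Lemma \ref{LP}. For small $\delta$ the support of $a$ lies in $B_\rho$. Let $w$ solve the Stokes problem in $\Omega$,
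\[
\partial_tw+Aw=\mathbb P\dv(F-U\odot w^*),\qquad w(-\delta^2)=a .
\]
We have $\|F-U\odot w^*\|_Y\le C$. Also $\int_{-\infty}^t(t-s)^{-\theta}|s|^{-b-1/2}\dd s=C|t|^{1/2-b-\theta}$ for $\theta=\frac12,\frac34$. Thus \eqref{semi} and \eqref{linest} give
\begin{equation}\label{west}
\|w(t)\|_6\le C|t|^{-b},\qquad\|w(t)\|_\infty\le C|t|^{-b-1/4}.
\end{equation}
The difference $h=w-w^*$ solves the homogeneous Stokes system in $B_{2\rho}$ and vanishes at $t=-\delta^2$. We extend it by zero to earlier times and apply Lemma \ref{stokes}(a), to find that
\begin{equation}\label{hest}
\|h(t)\|_{L^\infty(B_\rho)}\le C|t|^{-b}.
\end{equation}
By \eqref{west}, $u:=\bar U+w$ satisfies the assumption of Lemma \ref{stress} if $\delta$ is small. Let $\sigma$ be the resulting stress. Then $(u,\sigma)$ solves (Q) provided that
\[
F=\Gamma(F):=k\sigma-R-w\otimes w-\bar U\odot h+(U-\bar U)\odot w^*\qquad\mbox{in }\Omega\times(-\delta^2,0).
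\]
We use \eqref{linest}, \eqref{sigest}--\eqref{hest} and $\|\bar U(t)\|_6\le C|t|^{-1/4}$. Up to constants, the $Y$ norms of the five terms are at most $\delta^{1+2b}$, $\delta^{1+2b}$, $\delta^{1/2-2b}$, $\delta^{1/2}$ and $\delta$. Hence $\Gamma$ maps $\mathcal K$ into itself when $\delta$ is small.

Suppose that $F_j\to F$ in $\mathcal K$, and restrict time to a compact subinterval of $[-\delta^2,0)$. By Lemma \ref{LP}, $w_j^*\to w^*$ weakly. So $w_j\to w$ weakly in $L^2V\cap H^1V'$, and strongly in $L^2L^2$ by the Aubin--Lions lemma. The $w_j$ are uniformly bounded, and the $\sigma_j$ are bounded in $L^2H^1$. We can thus pass to the limit in \eqref{obw}, and $\sigma_j\to\sigma$ weakly by uniqueness. Hence $\Gamma$ is continuous, and the Schauder--Tychonoff theorem provides a fixed point.

\emph{Step 3: properties of the solution.} The initial velocity $\bar U(-\delta^2)+a$ belongs to $C_0^\infty(\Omega)$. Its $L^2$ norm is at most $C\rho^{1/2}+C\delta^{1-2b}$, with $C$ independent of $\rho$. On compact subintervals $u$ is bounded and lies in $L^2V$, so it obeys the energy equality. Together with \eqref{sigest} this gives (i).

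For (ii) we use maximal regularity for the Stokes problem \cite{GS} and for the Neumann heat equation, again on compact subintervals. The force $k\dv\sigma-(u\cdot\nabla)u$ lies in $L^2L^2$, so $u\in L^\infty V\cap L^2H^2\cap H^1L^2$. As $\sigma\in L^\infty L^6$, it follows that $\partial_t\sigma-\eps\Delta\sigma\in L^2L^2$, and so $\sigma\in L^2H^2$. The force then lies in $L^2L^6$, whence $u\in L^2W^{2,6}$.

Since $U\not\equiv0$, \eqref{dss} provides $c>0$ and points $(x_j,s_j)\to(0,0)$ with $|U(x_j,s_j)|=c|s_j|^{-1/2}$. By \eqref{west}, $|w|=o(|t|^{-1/2})$. This proves (iii), after a shift of time by $T=\delta^2$.
\end{proof}

\section{The Fokker--Planck equation}\label{sec:fp}

Throughout this section $\nu,\eps>0$ are arbitrary, and $(u,\psi)$ is a weak solution with a finite moment of order $r_*=6N$. The momentum equation is not used. We remove the spring force by setting
\[
\phi(x,q,t):={\rm e}^{-3t/4\lambda}\psi(x,{\rm e}^{-t/4\lambda}q,t).
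\]
Then $\int\phi\dd q=1$, $\nabla_{x,q}\sqrt\phi\in L^2$, and the moments of $\phi$ are comparable with those of $\psi$. With $e(t)={\rm e}^{t/2\lambda}/4\lambda$ and the divergence-free field $\mathsf v=(u,(\nabla u)q)$, equation \eqref{fp} becomes
\[
\mathcal D\phi:=\partial_t\phi+\dv_{x,q}(\mathsf v\phi)-\eps\Delta\phi-e(t)\Delta_q\phi=0 .
\]

\subsection{Renormalisation}

\begin{lemma}\label{ren}
Let $\gamma\in C^2([0,\infty))$ be such that $\gamma'(s)$ and $(1+s)\gamma''(s)$ are bounded. Then $\gamma(\phi)$ has the initial value $\gamma(\psi_0)$ and, in distributions on $\Omega\times\R^3\times(0,T)$,
\[
\mathcal D\gamma(\phi)=-\gamma''(\phi)\big(\eps|\nabla\phi|^2+e|\nabla_q\phi|^2\big).
\]
\end{lemma}
\begin{proof}
In this proof $\nabla$ and $\dv$ act in $(x,q)$. We write the equation as $\partial_t\phi+\dv\mathsf j=0$. Since $\int\phi\dd q=1$, the function $|\mathsf v|^2\phi$ is integrable on sets where $q$ is bounded. Hence so is $\iota:=(|\mathsf j|^2+|\nabla\phi|^2)/\phi$. After mollification in $(x,q)$, indicated by a subscript $\delta$, we have
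\[
\partial_t\gamma(\phi_\delta)+\dv(\gamma'(\phi_\delta)\mathsf j_\delta)=\gamma''(\phi_\delta)\nabla\phi_\delta\cdot\mathsf j_\delta .
\]
By the Cauchy--Schwarz inequality the right-hand side is bounded by $C\iota_\delta$, which converges in $L^1$ locally in $(x,q)$. We may therefore let $\delta\to0$, also with test functions that do not vanish at $t=0$.

It remains to observe that $\gamma''(\phi)\phi\,\mathsf v\cdot\nabla\phi=\dv\big(\mathsf v(\phi\gamma'(\phi)-\gamma(\phi))\big)$. This holds with $\phi$ replaced by $\min(\phi,L)$, whose gradient is square-integrable. We can let $L\to\infty$ because $|\mathsf v|(\phi+|\nabla\phi|)$ is locally integrable.
\end{proof}

\begin{lemma}\label{noncon}
For each cylinder $\Cy$ there is a $K$ such that $\int\min(\phi,K)\dd q\ge\frac12$ a.e.\ in $\Cy$.
\end{lemma}
\begin{proof}
Let $\gamma_K$ be smooth and convex, with $\gamma_K=0$ on $[0,K-1]$ and $\gamma_K'=1$ on $[K,\infty)$. Then $(s-K)_+\le\gamma_K(s)\le s$. We integrate the identity of Lemma \ref{ren} against $\zeta(q/R)$ and let $R\to\infty$. This shows that $z_K:=\int\gamma_K(\phi)\dd q\in[0,1]$ satisfies $\partial_tz_K+\dv(uz_K)-\eps\Delta z_K\le0$. If the data are regular and $K$ is large, then $z_K(0)=0$, and the inequality persists when $z_K$ and $u$ are extended by zero to $t<0$. By dominated convergence $z_K\to0$ in $L^{3/2}$ as $K\to\infty$. Lemma \ref{moser} therefore gives $z_K\le\frac12$ on $\Cy$ for large $K$.
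\end{proof}

\subsection{A convected metric}

We define
\[
\Sigma:=\int_{\R^3}\phi^{1/N}qq\T\dd q,\qquad G:=\cof\Sigma=(\det\Sigma)\Sigma^{-1}.
\]
The flow stretches $\Sigma$ exactly as it stretches $\sigma$, because $\mathsf v$ is divergence-free. Diffusion, however, now produces a positive term with the large coefficient $N-1$.

\begin{lemma}\label{metric}
We have $\Sigma\in L^\infty(0,T;L^N(\Omega))$, and $\det\Sigma\ge c(\Cy)>0$ on each cylinder $\Cy$. Let $\Sigma_l=J_l\Sigma$, with $J_l$ from Lemma \ref{comm}, and let $G_l=\cof\Sigma_l$. On each compact subset of $\overline B\times(t_0,T)$ we have, for large $l$,
\begin{equation}\label{Gin}
\partial_tG_l+(u\cdot\nabla)G_l+(\nabla u)\T G_l+G_l\nabla u-\eps\Delta G_l\ge\eps\Big(\frac N2-1\Big)\sum_j\partial_jG_l\,G_l^{-1}\partial_jG_l-C|\Sigma_l||R_l|\,I,
\end{equation}
where $R_l\to0$ in $L^s$ on that set, and $1/s=1/2+1/N$.
\end{lemma}
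\begin{proof}
H\"older's inequality gives
\begin{equation}\label{hol}
\int\phi^{1/N}(1+|q|)^2\dd q=\int\big(\phi\,(1+|q|)^{6N}\big)^{1/N}(1+|q|)^{-4}\dd q\le C\,m_{6N}^{1/N},
\end{equation}
which proves the first assertion. For the second, let $\mu=\min(\phi,K)$ be as in Lemma \ref{noncon}, so that $\phi^{1/N}\ge K^{1/N-1}\mu$. The matrix $L=(\det\Sigma)^{1/6}\Sigma^{-1/2}$ has determinant one. Choose $r_0$ such that $K|B_{r_0}|=\frac14$. The set $\{|Lq|<r_0\}$ has $\mu$-mass at most $\frac14$, and so
\[
3(\det\Sigma)^{1/3}=\int\phi^{1/N}|Lq|^2\dd q\ge\tfrac14K^{1/N-1}r_0^2 .
\]
Since $\det^{1/3}$ is concave, this bound on a slightly larger cylinder passes to $\Sigma_l$.

By Lemma \ref{ren}, $\varphi=(\phi+\delta)^{1/N}$ satisfies $\mathcal D\varphi\ge\eps(N-1)|\nabla\varphi|^2/\varphi$. For constant vectors $\xi,\eta_1,\eta_2,\eta_3$ we integrate this against $(q\cdot\xi)^2\zeta(q/R)$ and use
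\[
(q\cdot\xi)^2\frac{(\partial_j\varphi)^2}\varphi\ge2(q\cdot\xi)(q\cdot\eta_j)\,\partial_j\varphi-(q\cdot\eta_j)^2\varphi .
\]
The resulting inequality is linear in $\varphi$. By \eqref{hol} we may let $\delta\to0$ and then $R\to\infty$. The diffusion in $q$ contributes $2e|\xi|^2\int\phi^{1/N}\dd q\ge0$ to the right-hand side, and we discard it. Thus, in distributions,
\[
\xi\cdot(\mathcal L\Sigma)\xi\ge\eps(N-1)\sum_j\big(2\xi\cdot\partial_j\Sigma\,\eta_j-\eta_j\cdot\Sigma\eta_j\big).
\]
We apply $J_l$ and then maximise over the $\eta_j$ at each point. This gives
\begin{equation}\label{Sin}
\mathcal L\Sigma_l\ge\eps(N-1)\sum_j\partial_j\Sigma_l\,\Sigma_l^{-1}\partial_j\Sigma_l+R_l,\qquad R_l:=\mathcal LJ_l\Sigma-J_l\mathcal L\Sigma .
\end{equation}
By Lemma \ref{comm} and $\nabla u\in L^2$, we have $R_l\to0$ in $L^s_{\rm loc}$.

We drop the index $l$ for the rest of the proof. The map $\cof$ is quadratic, and its derivative at $\Sigma$ is
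\[
\cof'[E]=G^{1/2}\big((\tr\tilde E)I-\tilde E\big)G^{1/2},\qquad\tilde E:=\Sigma^{-1/2}E\Sigma^{-1/2}.
\]
This linear map preserves positive semidefiniteness. Since $\dv u=0$, it sends $(\nabla u)\Sigma+\Sigma(\nabla u)\T$ to $-(\nabla u)\T G-G\nabla u$. The left-hand side of \eqref{Gin} therefore equals $\cof'[\mathcal L\Sigma]-2\eps\sum_j\cof(\partial_j\Sigma)$. Put $S_j=\Sigma^{-1/2}\partial_j\Sigma\,\Sigma^{-1/2}$. By \eqref{Sin}, this expression is at least
\[
\eps\sum_jG^{1/2}\Big[(N-1)\big((\tr S_j^2)I-S_j^2\big)-2\cof S_j\Big]G^{1/2}+\cof'[R].
\]
On the other hand, $\partial_jG\,G^{-1}\partial_jG=G^{1/2}((\tr S_j)I-S_j)^2G^{1/2}$. After diagonalising $S_j$, \eqref{Gin} reduces to the inequality $(N-1)(s_1^2+s_2^2)-2s_1s_2\ge(\frac N2-1)(s_1+s_2)^2$, which holds for all real $s_1,s_2$.
\end{proof}

\subsection{The dual problem}\label{sec:dual}

On a cylinder $\Cy=B\times(t_0,T)$ we consider the backward problem
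\begin{equation}\label{dual}
-\partial_t\beta-(u\cdot\nabla)\beta+(\nabla u)\beta-\nu\Delta\beta=g,\qquad\beta|_{\partial B}=0,\qquad\beta(T)=0 .
\end{equation}
The potential $\nabla u$ is only square-integrable, which is too weak for a perturbative treatment. The metric $G$ cancels it.

\begin{lemma}\label{duallem}
For each $g\in C_0^\infty(\Cy)$, problem \eqref{dual} has a solution $\beta\in L^5(\Cy)\cap L^2(t_0,T;H^1_0(B))$ that vanishes for $t$ near $T$ and satisfies
\begin{equation}\label{dualest}
\|\beta\|_{5/2}+\|\nabla\beta\|_{3/2}\le C\|g\|_{4/3},\qquad\|\beta\|_2+\|\nabla\beta\|_{3/2}\le C\|g\|_{6/5},
\end{equation}
with $C$ independent of $g$.
\end{lemma}
\begin{proof}
\emph{Step 1: approximation.} We add the term $d_n\beta$, where $d_n=|\nabla u|1_{|\nabla u|>n}$, to the left-hand side of \eqref{dual}. The symmetric part of $\nabla u+d_nI$ is at least $-nI$, and mollification preserves this bound. Smoothing the coefficients and using the maximum principle for $|\beta|$ and the energy estimate, we obtain a solution
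\[
\beta=\beta_n\in L^\infty(\Cy)\cap L^2H^1_0\cap H^1H^{-1}.
\]
It vanishes at all times later than the support of $g$.

\emph{Step 2: a weighted estimate.} Let $\frac43\le p\le4$ and $\kappa>0$. We set
\[
\Phi=\beta\cdot G_l\beta,\quad\Theta(\Phi)=(\Phi+\kappa)^{p/2}-\kappa^{p/2},\quad Z=G_l^{1/2}\beta,\quad X_j=G_l^{1/2}\partial_j\beta,\quad Y_j=G_l^{-1/2}(\partial_jG_l)\beta .
\]
Thus $\partial_j\Phi=Z\cdot(2X_j+Y_j)$. Since $G_l$ is smooth and $\beta$ is bounded, the chain rule applies to $\int_B\Theta(\Phi)$. We use \eqref{Gin} and the equation for $\beta$. The terms containing $\nabla u$ cancel, the transport term integrates to zero, and the term $2d_n\Phi\Theta'$ is nonnegative. Integrating the two Laplacians by parts, we obtain
\begin{equation}\label{en}
\frac{\rm d}{{\rm d}t}\int_B\Theta\ge\int_B\mathcal Q-2\int_B\Theta'\,G_l\beta\cdot g-C\int_B\Theta'|\beta|^2|\Sigma_l||R_l|,
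\end{equation}
where
\[
\mathcal Q=\Theta'\Big[2\nu|X|^2+2(\nu-\eps)X\cdot Y+\eps\Big(\frac N2-1\Big)|Y|^2\Big]+\Theta''\sum_j\big(Z\cdot(2X_j+Y_j)\big)\big(Z\cdot(2\nu X_j-\eps Y_j)\big).
\]
We have $\Theta''|Z|^2=\theta\Theta'$ with $-\frac13\le\theta\le1$. If $x_j$ and $y_j$ are the components of $X_j$ and $Y_j$ along $Z$, then the last term equals $\theta\Theta'\sum_j(4\nu x_j^2+2(\nu-\eps)x_jy_j-\eps y_j^2)$. Hence
\[
\mathcal Q\ge\Theta'\Big[\frac{2\nu}3|X|^2-4|\nu-\eps||X||Y|+\eps\Big(\frac N2-2\Big)|Y|^2\Big]\ge\frac\nu3\Theta'|X|^2,
\]
because $\eps(\frac N2-2)\ge12(\nu-\eps)^2/\nu$ by \eqref{rstar}.

We integrate \eqref{en} over $(t,T)$, where $t>t_0$, and let $l\to\infty$ with $n$ and $\kappa$ fixed. The last integrand is at most $C_{n,\kappa}(1+|\Sigma_l|)^3|R_l|$, which tends to zero in $L^1$. The term containing $g$ converges because $\Sigma_l\to\Sigma$ in $L^N_{\rm loc}$. For the other two terms we use Fatou's lemma. We then let $\kappa\to0$ in the same way.

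By Lemma \ref{metric}, $c|\Sigma|^{-1}I\le G\le|\Sigma|^2I$. With the weight $W:=(1+|\Sigma|)^4\in L^\infty L^{100}$ we arrive at
\begin{equation}\label{wen}
\mathcal E:=\esssup_t\int_B\frac{|\beta|^p}W+\iint_{\{\beta\ne0\}}\frac{|\beta|^{p-2}|\nabla\beta|^2}W\le C\iint W|\beta|^{p-1}|g| ,
\end{equation}
where $C$ is independent of $n$ and $g$.

\emph{Step 3: removing the weight.} Let $\ell=200/101$. By H\"older's inequality, $|\beta|^{p/2}$ has norm at most $C\mathcal E^{1/2}$ in $L^\infty L^\ell\cap L^\ell W^{1,\ell}_0$. This space embeds in $L^{\ell(3+\ell)/3}(\Cy)\subset L^{16/5}(\Cy)$, so $\|\beta\|_{8p/5}^p\le C\mathcal E$. Inserting this into \eqref{wen} gives
\[
\|\beta\|_{8p/5}\le C\mathcal E^{1/p}\le C\|g\|_a\qquad\mbox{whenever}\qquad\frac1a+\frac1{100}+\frac{5(p-1)}{8p}\le1 .
\]
For $\frac43\le p<2$ we have $\frac12+\frac1{200}+\frac{5(2-p)}{16p}\le\frac23$, and therefore also
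\[
\|\nabla\beta\|_{3/2}\le C\mathcal E^{1/2}\|W^{1/2}\|_{200}\|\beta\|_{8p/5}^{1-p/2}\le C\|g\|_a .
\]
The choices $(p,a)=(\frac{25}{16},\frac43)$ and $(p,a)=(\frac43,\frac65)$ give \eqref{dualest} for $\beta_n$. The choice $p=4$ shows that $\beta_n$ is bounded in $L^5$. Then $|\nabla u||\beta_n|^2$ is bounded in $L^1$, and the ordinary energy estimate bounds $\beta_n$ in $L^2H^1_0$. Since $d_n\to0$ in $L^2$, a weak limit of $\beta_n$ has all the stated properties.
\end{proof}

\section{The Hookean dumbbell model}\label{sec:hd}

We now test the momentum equation with the solution of the dual problem.

\begin{theorem}\label{reg}
Let $\nu,\eps,\lambda,k>0$ be arbitrary. Let $(u,\psi)$ be a weak solution of {\rm(P)} on $(0,T)$ with a finite moment of order $r_*$. Then $u$, $\sigma(\psi)$ and all their spatial derivatives are bounded on $\Omega'\times(t_0,T)$, for every $\Omega'\Subset\Omega$ and $t_0>0$. If the data are regular, one may take $t_0=0$.
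\end{theorem}
\begin{proof}
On a ball we write $f=\dv F$ with $F$ smooth, and put $\tau=k\sigma(\psi)+F\in L^\infty L^{3N}$. Then $u$ solves the Stokes system with force $\dv E$, where $E=\tau-u\otimes u$.

\emph{Step 1: gain of integrability.} Let $(s,a)=(\frac53,\frac43)$ or $(s,a)=(2,\frac65)$, and denote conjugate exponents by primes. We claim that if $u\in L^{2s}$ on all cylinders, then $u\in L^{a'}$ on all cylinders. Since $u\in L^{10/3}$, the first case gives $u\in L^4$, and the second then gives $u\in L^6$.

Let $\Cy''\prec\Cy'\prec\Cy$, and write $u=v+h$ as in Lemma \ref{stokes}(b). On $\Cy'$ we have $v\in L^\infty L^2\cap L^2H^1\cap L^{2s}$, $\pi\in L^s$, and
\begin{equation}\label{veq}
\partial_tv+(u\cdot\nabla)v-\nu\Delta v+\nabla\pi=\dv\tau-(\nabla h)u .
\end{equation}
Choose a smooth $\chi$ that equals one on $\Cy''$, vanishes near $\partial B'$, and vanishes near $t_0'$ if $t_0'>0$. In either case $\chi v=0$ at time $t_0'$.

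Let $g\in C_0^\infty(\Cy'')$ be divergence-free, and let $\beta$ be given by Lemma \ref{duallem} on $\Cy'$. The function $z=\dv\beta$ is square-integrable, and $(\nabla u)\beta=\sum_j\partial_j(\beta_ju)-zu$. Taking the divergence of \eqref{dual} therefore gives
\[
\partial_tz+\dv(uz)+\nu\Delta z=0 .
\]
Since $z$ vanishes near $T$, we can extend it by zero to later times. Lemma \ref{moser}, with time reversed, yields
\begin{equation}\label{divb}
\|\dv\beta\|_{L^\infty(\mathcal U)}\le C\|\nabla\beta\|_{3/2}
\end{equation}
on a fixed spatial neighbourhood $\mathcal U$ of the support of $\chi$.

We test \eqref{dual} with $\chi v$ and \eqref{veq} with $\chi\beta$. This is justified by mollifying $\beta$ in $x$ and passing to the limit. Indeed, the nonlinear terms pair $(u\cdot\nabla)v\in L^{5/4}$ with $\beta\in L^5$, $(\nabla u)\beta\in L^{10/7}$ with $v\in L^{10/3}$, and $u\otimes\beta\in L^2$ with $\nabla(\chi v)\in L^2$. The pressure term is covered by \eqref{divb}. The stretching term is
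\[
\chi v\cdot(\nabla u)\beta=\chi\beta\cdot\nabla\tfrac12|v|^2+\chi\beta\cdot(\nabla h)\T v,
\]
and so we obtain
\[
\iint v\cdot g=\iint\Big[\big(\pi-\tfrac12|v|^2\big)\dv(\chi\beta)-\tau:\nabla(\chi\beta)+\mathcal R\cdot\beta\Big],
\]
where
\[
\mathcal R=(\partial_t\chi+u\cdot\nabla\chi-\nu\Delta\chi)v-2\nu(\nabla v)\nabla\chi-\chi(\nabla h)u+\chi(\nabla h)\T v\in L^s(\Cy').
\]
As $\tau\in L^3$, the bounds \eqref{divb} and \eqref{dualest} give
\[
\Big|\iint v\cdot g\Big|\le C\big(\|\beta\|_{s'}+\|\nabla\beta\|_{3/2}\big)\le C\|g\|_a .
\]
By the Hahn--Banach theorem there is a $\tilde v\in L^{a'}(\Cy'')$ with $\curl\tilde v=\curl v$. Hence $-\Delta v=\curl\curl\tilde v$ in $\Cy''$. At almost every time, $v$ is thus the sum of a Calder\'on--Zygmund transform of $\tilde v$ and a harmonic field. Since $v\in L^\infty L^2$, it follows that $v\in L^{a'}$ on smaller cylinders. This proves the claim.

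\emph{Step 2: smoothness.} We now have $E\in L^3$ on all cylinders. Three applications of Lemma \ref{stokes}(b) give $u\in L^{15/2}$, $u\in L^{15}$ and $u\in L^\infty$, and a fourth gives $\nabla u\in L^{3N}$. By \eqref{ob}, $(\partial_t-\eps\Delta)\sigma$ is the sum of the divergence of an $L^{3N}$ field and an $L^{3N/2}$ function. The local estimates for the heat equation show that $\sigma$ is bounded and $\nabla\sigma\in L^6$ on all cylinders.

For $j\ge1$ let $\mathcal W_j$ consist of the functions whose spatial derivatives of order less than $j$ are bounded, and whose derivatives of order $j$ lie in $L^6$, on all cylinders. This is an algebra, and $u,\sigma\in\mathcal W_1$. If $u,\sigma\in\mathcal W_j$, then $E\in\mathcal W_j$, and Lemma \ref{stokes}(b) gives $u\in\mathcal W_{j+1}$. The products $u\otimes\sigma$ and $(\nabla u)\sigma$ then lie in $\mathcal W_j$, and the heat equation gives $\sigma\in\mathcal W_{j+1}$. The theorem follows by induction.
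\end{proof}

If $\sigma(\psi)\in L^2$, it makes sense to ask whether a weak solution obeys the energy inequality
\begin{equation}\label{ei}
\frac12\|u(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2\le\frac12\|u_0\|_2^2+\int_0^t\!\!\int_\Omega\big(f\cdot u-k\sigma(\psi):\nabla u\big)\qquad\mbox{for a.e. }t .
\end{equation}

\begin{lemma}\label{ws}
Let $(u,\psi)$ and $(\bar u,\bar\psi)$ be weak solutions with the same data and with finite moments of order $12$. Suppose that $(u,\psi)$ satisfies \eqref{ei}, and that $\bar u$ is bounded and lies in $L^2W^{1,\infty}\cap H^1L^2$. Then $u=\bar u$.
\end{lemma}
\begin{proof}
The stresses $\sigma$ and $\bar\sigma$ lie in $L^\infty L^6$. By \eqref{ob} they solve Neumann heat equations with right-hand sides in $L^2(H^1)'$, and so they belong to $L^2H^1\cap H^1(H^1)'$. Put $w=u-\bar u$ and $\mu=\sigma-\bar\sigma$. The usual weak--strong argument for \eqref{ns} and the energy identity for $\mu$ give
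\begin{align*}
\frac12\|w(t)\|_2^2+\nu\int_0^t\|\nabla w\|_2^2&\le\int_0^t\Big[\|\nabla\bar u\|_\infty\|w\|_2^2+k\|\mu\|_2\|\nabla w\|_2\Big],\\
\frac12\|\mu(t)\|_2^2+\eps\int_0^t\|\nabla\mu\|_2^2&\le\int_0^t\Big[2\|\nabla\bar u\|_\infty\|\mu\|_2^2+\|\sigma\|_6\big(\|w\|_3\|\nabla\mu\|_2+2\|\nabla w\|_2\|\mu\|_3\big)\Big].
\end{align*}
We add these and use $\|\cdot\|_3\le\eta\|\nabla\cdot\|_2+C_\eta\|\cdot\|_2$ with $\eta$ small. Gr\"onwall's inequality gives $w=0$ and $\mu=0$.
\end{proof}

\begin{theorem}\label{equiv}
Let $\Omega=\mathbb T^3$, let the data be regular, and let $\nu,\eps,\lambda,k>0$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] {\rm(P)} has a weak solution on $(0,T)$ with a finite moment of order $r_*$.
\item[\rm(b)] {\rm(P)} has a weak solution on $(0,T)$ with finite moments of every order.
\item[\rm(c)] {\rm(Q)} has a solution in $C^\infty(\mathbb T^3\times[0,T])$.
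\end{enumerate}
The solution in {\rm(a)} is unique, and $(u,\sigma(\psi))$ is the solution in {\rm(c)}.
\end{theorem}
\begin{proof}
Under (a), Theorem \ref{reg} bounds all spatial derivatives of $u$ and $\sigma(\psi)$ on $\mathbb T^3\times(0,T)$. The pressure and the time derivatives are then recovered from \eqref{ns} and \eqref{ob}, which proves (c). Under (c), Lemma \ref{BSfp} provides $\psi$, and $\sigma(\psi)=\sigma$ by uniqueness for \eqref{obw}. This proves (b), and (b) implies (a).

Two solutions as in (a) have smooth velocities, which coincide by Lemma \ref{ws}. The difference of the corresponding functions $\phi$ lies in $L^\infty L^1$ and vanishes initially. It solves $\mathcal D(\phi_1-\phi_2)=0$, where the drift is smooth and $|\mathsf v|\le C(1+|q|)$. Mollification gives $\mathcal D|\phi_1-\phi_2|\le0$. Integrating against $\zeta(q/R)$ and letting $R\to\infty$, we obtain $\phi_1=\phi_2$.
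\end{proof}

Combining Theorem \ref{reg} with the construction of Section \ref{sec:ob} gives our second main result.

\begin{theorem}\label{blow}
Assume {\rm(S)}. Let $\Omega$ be a smooth bounded domain in $\R^3$ or the torus, and let $x_0\in\Omega$, $\nu,\lambda,k>0$ and $\eps\ge2000\,C_U^2\,\nu$. Take $f=0$ and $\psi_0=M$. There exist $T>0$ and a divergence-free $u_0\in C_0^\infty(\Omega)$, of arbitrarily small energy, with the following properties.
\begin{enumerate}
\item[\rm(i)] {\rm(P)} has a weak solution $(u,\psi)$ on $(0,T)$. For each $T'<T$ it has finite moments of every order on $(0,T')$, the velocity is bounded there, and $u$ and $\sigma(\psi)$ are smooth in $x\in\Omega$. The velocity is unbounded in every neighbourhood of $(x_0,T)$, and
\[
\esssup_{0<t<T}\int_\Omega\int_{\R^3}|q|^{r_*}\psi\dd q\dd x=\infty .
\]
\item[\rm(ii)] If $\Omega=\mathbb T^3$, then no weak solution with these data on an interval $(0,T_1)$, $T_1\ge T$, has a finite moment of order $r_*$. If $\Omega$ has a boundary, the same is true of weak solutions that satisfy \eqref{ei}.
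\end{enumerate}
\end{theorem}
\begin{proof}
We take $(u,\sigma)$ from Theorem \ref{obblow}. By part (ii) of that theorem, Lemma \ref{BSfp} gives a solution $\psi$ of \eqref{fp} on $[0,T)$. As $\sigma(M)=I$, uniqueness for \eqref{obw} shows that $\sigma(\psi)=\sigma$. By part (i) of that theorem, the right-hand side of \eqref{ent} is bounded up to time $T$. Hence $(u,\psi)$ is a weak solution on $(0,T)$. Theorem \ref{reg}, applied on $(0,T')$, gives the spatial smoothness. If the moment of order $r_*$ were finite on $(0,T)$, the same theorem would bound $u$ near $(x_0,T)$, contrary to Theorem \ref{obblow}(iii). This proves (i).

Suppose that $(\tilde u,\tilde\psi)$ is a solution of the kind excluded in (ii). On the torus it is smooth by Theorem \ref{equiv}, so \eqref{ei} holds in both cases. By Lemma \ref{ws}, $\tilde u=u$ on $(0,T')$ for every $T'<T$. But $\tilde u$ is bounded near $(x_0,T)$ by Theorem \ref{reg}, whereas $u$ is not.
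\end{proof}

\section{Concluding remarks: heavy tails and the stress-defect measure}\label{sec:end}

The stress-defect measure of \cite[Section 6]{BS} arises because the entropy controls the second moment of $\psi$ and nothing more. In two dimensions the defect is removed by propagating moments of every order. Theorem \ref{equiv} shows that in three dimensions this amounts to proving global regularity, whatever the values of the parameters. Under (S), Theorem \ref{blow} shows that it is impossible in general. A three-dimensional existence theory for all parameters must then admit densities whose high moments blow up, even when the polymers start from the Maxwellian.

Three questions are not settled here. The first is whether, for smooth data, a weak solution without a defect measure always continues past a singularity when only low moments are required to be finite. The second is whether blow-up occurs for small $\eps/\nu$. Our construction needs the stress to remain subcritical, and Lemma \ref{stress} ensures this only when $\eps/\nu$ is large. The third is whether Theorem \ref{reg} holds up to a no-slip wall. There the solution of \eqref{dual} need not be divergence-free, and \eqref{divb} is not available.

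\end{document}
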